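\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\sP}{\mathsf P}
\newcommand{\sG}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The limiting amplitude principle for passive media\\ and superlensing in the time domain}
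\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the limiting amplitude principle for the Maxwell equations holds, for almost every frequency, outside every causal passive medium of bounded extent. Any null set of frequencies can be exceptional. At a frequency where the dispersion law is analytic, the principle holds whenever the time-harmonic problem has a solution. We also prove that a spherical lens made of a lossless Drude material forms a perfect magnified image of an arbitrary object as $t\to+\infty$, even when no time-harmonic solution exists. The analysis combines a new estimate on the spectral measure, the Carleson--Hunt theorem, and the reflecting technique.
\end{abstract}

\section{Introduction}

Veselago \cite{Ves} observed that a slab of index $-1$ focuses light, and Pendry \cite{Pen} argued that its resolution is unlimited. The underlying effect had been found for coated cylinders by Nicorovici, McPhedran, and Milton \cite{NMM}, and a magnifying spherical lens was proposed by Ramakrishna and Pendry \cite{RP}. For arbitrary objects, superlensing was proved by Nguyen, in \cite{NgA} for acoustic waves and in \cite{NgM} for electromagnetic waves. These proofs concern time-harmonic equations in which a loss $i\delta$ is added to the lens and then sent to $0$.

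A negative index material is necessarily dispersive. In an experiment the material is fixed, the source is switched on, and one expects the field to become time-harmonic for large time. This property is the \emph{limiting amplitude principle}. Whether the perfect lens ever reaches its steady state has been disputed from the start, see \cite{GN,GS,MNM,Col} and the review \cite[Section 5]{MM}, which asks for rigorous work in the time domain. For general dispersive metamaterials the evolution problem is well posed \cite{NV}, and local energy decay and the limiting amplitude principle are proposed as open questions in \cite{NgS}. The closest result we know is due to Cassier, Hazard, and Joly \cite{CHJ}. They treat a plane interface between the vacuum and a Drude material by an explicit diagonalization, and show that the principle fails at the frequency where the index is $-1$. Bodies with corners were studied numerically in \cite{CCS}. The classical method of Eidus \cite{Eid} needs the resolvent to be H\"older continuous up to the real axis. This is not available in general, since the time-harmonic equations can lose their ellipticity on whole intervals of frequencies.

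In this paper we answer both questions in the exterior of an arbitrary passive medium of bounded extent. There, free waves converge locally to a static field, and the limiting amplitude principle holds for almost every frequency (Theorem~\ref{thm-ae}). No regularity in space and no particular dispersion law is assumed, so corners, hyperbolic media, cold plasmas, and rough composites are all covered. Neither ``exterior'' nor ``almost every'' can be removed (Remark~\ref{rem-inside} and Proposition~\ref{pro-sharp}). We also give a criterion at a prescribed frequency (Theorem~\ref{thm-fixed}), and use it to prove superlensing in the time domain.

We now describe the lens. Fix $\omega>0$ and $0<r_0<r_1<r_2$, and set $r_3=r_2^2/r_1$ and $m=r_3/r_1$. The object $(\eps_O,\mu_O)$ is a pair of real, symmetric, uniformly elliptic, piecewise $C^1$ matrix-valued functions in $B_{r_0}$. Define
\[
(\eps_\infty,\mu_\infty)=\begin{cases}(\eps_O,\mu_O)&\text{in }B_{r_0},\\ (mI,mI)&\text{in }B_{r_1}\setminus B_{r_0},\\ (I,I)&\text{otherwise},\end{cases}
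\qquad
\omega_p^2(x)=\omega^2\Big(1+\frac{r_2^2}{|x|^2}\Big)1_{B_{r_2}\setminus B_{r_1}}(x).
\]
Let $(E,H)$ be the solution, with zero initial data, of the lossless Drude system
\begin{equation}\label{drude}
\left\{\begin{array}{ll}
\eps_\infty\partial_tE+J_e=\nabla\times H-e^{-i\omega t}J,&\quad\partial_tJ_e=\omega_p^2E,\\[4pt]
\mu_\infty\partial_tH+J_m=-\nabla\times E,&\quad\partial_tJ_m=\omega_p^2H,
\end{array}\right.\qquad t>0,\ x\in\R^3.
\end{equation}
At the frequency $\omega$, the permittivity and the permeability of the shell $B_{r_2}\setminus B_{r_1}$ equal $-r_2^2/|x|^2$, as in \cite{RP,NgM}. The current $J$ may sit in the object, outside $B_{r_3}$, or both. The magnified object and current are
\[
(\hat\eps,\hat\mu,\hat J)(x)=\begin{cases}\big(m^{-1}\eps_O,\,m^{-1}\mu_O,\,m^{-2}J\big)(x/m)&\text{in }B_{mr_0},\\ \big(I,\,I,\,1_{\R^3\setminus B_{r_3}}J(x)\big)&\text{otherwise}.\end{cases}
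\]
Let $(\hat E,\hat H)$ be the unique outgoing solution of
\begin{equation}\label{hat}
\nabla\times\hat E=i\omega\hat\mu\hat H,\qquad\nabla\times\hat H=-i\omega\hat\eps\hat E+\hat J\qquad\text{in }\R^3 .
\end{equation}
Outgoing means that the Silver--M\"uller condition holds. By a \emph{vacuum solution} we mean a solution of \eqref{hat} with $\hat\eps=\hat\mu=I$ and $\hat J=0$.

\begin{theorem}\label{thm-lens}
Assume that $r_2\le mr_0<\sqrt{r_2r_3}$, and let $J\in[L^2(\R^3)]^3$ have compact support in $\overline B_{r_0}\cup(\R^3\setminus B_{r_3})$.
\begin{enumerate}
\item[a)] There is a time-independent field $u_{st}$, which vanishes if $\dive J=0$, such that
\[
(E,H)(t)-e^{-i\omega t}(\hat E,\hat H)\to u_{st}\quad\text{in }L^2_\loc(\R^3\setminus\overline B_{mr_0})\text{ as }t\to+\infty .
\]
\item[b)] Let $r_2\le r<mr_0$. If the restriction of $(\hat E,\hat H)$ to $B_{r_3}\setminus\overline B_{mr_0}$ does not extend to a vacuum solution in $B_{r_3}\setminus\overline B_r$, then
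$\limsup_{t\to+\infty}\|(E,H)(t)\|_{L^2(B_{r_3}\setminus B_r)}=+\infty$.
\end{enumerate}
\end{theorem}

Thus one fixed causal lens, independent of the object, eventually shows the object magnified $m$ times with no loss of detail. When $mr_0>r_2$, the image extends into the free space outside the lens. The convergence then holds all the way up to the ball containing the image, while the field may blow up immediately inside it.

The inequality $r_2\le mr_0$ is no restriction, since one can enlarge $r_0$. The equality $r_2=mr_0$ is the configuration of \cite{NgM}. Some upper bound on $r_0$ is to be expected, because objects close to $\partial B_{r_1}$ can be cloaked by the lens \cite[Section 6]{NgC}. The radius $\sqrt{r_2r_3}$ is the critical radius of \cite{MN} and also appears in \cite{NgA}. We do not discuss its optimality here, and our theorems give no rate of convergence in time. Other dispersion laws and absorbing objects are covered by Remark~\ref{rem-general}.

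Section~\ref{sect-lap} is devoted to the limiting amplitude principle for passive media. Theorem~\ref{thm-lens} is proved in Section~\ref{sect-lens}, and Proposition~\ref{pro-sharp} in the appendix.

\section{The limiting amplitude principle for passive media}\label{sect-lap}

We write $u=(E,H)$, $L^2=[L^2(\R^3)]^6$, and $\cH=[H(\curl,\R^3)]^2$. The norm of $L^2$ is $\|\cdot\|$, and its scalar product $\la\cdot,\cdot\ra$ is linear in the first argument. The operator
\[
\M(E,H)=(i\nabla\times H,\,-i\nabla\times E)
\]
is self-adjoint with domain $\cH$. For a scalar function $\chi$, the commutator $[\M,\chi]$ is the multiplication by a matrix of norm $|\nabla\chi|$. We set $\C_+=\{\im z>0\}$ and $\tilde y(z)=\int_\R e^{izt}y(t)\,dt$. Causal functions are extended by $0$ for $t<0$.

\begin{definition}[Passive medium]
A \emph{passive medium} is a holomorphic map $\Z:\C_+\to[L^\infty(\R^3)]^{6\times6}$ such that, for some $c>0$ and some compact set $K\subset\R^3$,
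\[
\im\Z(z):=\frac{\Z(z)-\Z(z)^*}{2i}\ge c\,\im z\ \text{ in }\R^3,\qquad\Z(z)=z\ \text{ in }\R^3\setminus K .
\]
We denote by $\Omega$ the unbounded connected component of $\R^3\setminus K$.
\end{definition}

For a permittivity $\eps(x,z)$ and a permeability $\mu(x,z)$, one takes $\Z=z\operatorname{diag}(\eps,\mu)$. System \eqref{drude} corresponds to $\Z(z)=z\operatorname{diag}(\eps_\infty,\mu_\infty)-\omega_p^2/z$.

We recall the spectral description of such media, see e.g.\ \cite{FS,CJK}. Both $\M-\Z(z)$ and its adjoint are bounded below by $c\im z$. Hence $R(z)=(\M-\Z(z))^{-1}$ exists, $\|R(z)\|\le(c\im z)^{-1}$, and
\begin{equation}\label{energy}
\im\la R(z)f,f\ra=\la\im\Z(z)u,u\ra\ge c\,\im z\,\|u\|^2\quad\text{where }u=R(z)f .
\end{equation}
By the Herglotz representation theorem and polarization, there is a positive operator-valued measure $\sP$ on $\R$ such that
\[
R(z)=\int\frac{d\sP(\lambda)}{\lambda-z},\qquad\sP(\R)\le c^{-1}.
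\]
Set $\nu_{f,\phi}(S)=\la\sP(S)f,\phi\ra$, $\nu_f=\nu_{f,f}$, $\sP_0=\sP(\{0\})$, and $T[g]=\int g\,d\sP$ for bounded Borel functions $g$ of $\lambda$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\nu_{f,\phi}|(S)\le\nu_f(S)^{1/2}\nu_\phi(S)^{1/2}.
\end{equation}
The field generated by an initial impulse $f$ is $\sG(t)f$, where $\sG(t)=T[e^{-i\lambda t}]$. The field $u=u_j$ generated by the source $e^{-i\omega t}j$ switched on at $t=0$ is defined by $\tilde u(z)=\frac{i}{z-\omega}R(z)j$, that is,
\begin{equation}\label{u}
e^{i\omega t}u(t)=i\int_0^te^{i\omega s}\sG(s)j\,ds=T[k_t]j,\qquad k_t(\lambda)=\frac{1-e^{-i(\lambda-\omega)t}}{\lambda-\omega}.
\end{equation}
Taking the Laplace transform of \eqref{drude}, one sees that its solution is $u_j$ with $j=(iJ,0)$. Note also that
\begin{equation}\label{abel}
R(\omega+i\delta)j=\delta\int_0^\infty e^{-\delta t}e^{i\omega t}u(t)\,dt\quad\text{for }\delta>0 .
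\end{equation}

\begin{definition}
The \emph{limiting amplitude principle} holds for $(j,\omega)$ with amplitude $v$ if
\[
u_j(t)-e^{-i\omega t}v\to\omega^{-1}\sP_0j\quad\text{in }L^2_\loc(\Omega)\text{ as }t\to+\infty .
\]
\end{definition}

The static term $\omega^{-1}\sP_0j$ is already present in the vacuum, where it is the field of the charges left by the switching. Our main result on passive media is the following.

\begin{theorem}\label{thm-ae}
Let $\Z$ be a passive medium.
\begin{enumerate}
\item[a)] For every $f\in L^2$, $\sG(t)f\to\sP_0f$ in $L^2_\loc(\Omega)$ as $t\to+\infty$.
\item[b)] For every $j\in L^2$ there is a set $\cN$ of measure zero with the following property. For $\omega\in(0,+\infty)\setminus\cN$, the limit $v=\lim_{\delta\to0_+}R(\omega+i\delta)j$ exists in $L^2_\loc(\Omega)$, and the limiting amplitude principle holds for $(j,\omega)$ with amplitude $v$. One set $\cN$ serves for all $j$ with compact support in $\Omega$.
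\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-inside}
Both assertions are false inside the medium. If $\eps=1-\omega_p^2/z^2$ with $\omega_p>0$ constant in an open set, and $j=(\nabla\varphi,0)\ne0$ with $\varphi$ a test function in that set, then $\sG(t)j=\cos(\omega_pt)j$.
\end{remark}

Nothing more can be said about $\cN$ in general, even when limiting absorption holds at all frequencies.

\begin{proposition}\label{pro-sharp}
Let $\cN\subset(0,+\infty)$ have measure zero. There are a ball $B$, a source $j\in L^2$ supported in $\overline B$, and a passive medium $\Z(z)=z+\sigma(z)1_B$, with $\sigma$ scalar and $\sigma(-\bar z)=-\overline{\sigma(z)}$, such that $\lim_{\delta\to0_+}R(\omega+i\delta)j$ exists in $L^2_\loc(\R^3)$ for every $\omega>0$, but $u_j(t)$ is unbounded in $L^2_\loc(\Omega)$ for every $\omega\in\cN$.
\end{proposition}

The next theorem deals with a prescribed frequency. Its analyticity assumption is satisfied by the Drude, Lorentz, and Debye laws away from their poles.

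\begin{theorem}\label{thm-fixed}
Let $\Z$ be a passive medium which extends holomorphically, with values in $[L^\infty(\R^3)]^{6\times6}$, to a neighborhood of $\omega>0$. Let $j\in L^2$ have compact support.
\begin{enumerate}
\item[a)] If $(\M-\Z(\omega))v=j$ has an outgoing solution $v\in\cH_\loc$, then the limiting amplitude principle holds for $(j,\omega)$ with amplitude $v$.
\item[b)] If it has no such solution, then $u_j(t)$ is unbounded in $L^2(B_R)$ whenever $K\cup\supp j\subset B_R$.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither uniqueness nor stability of the time-harmonic problem is required. Every existence theorem for sign-changing coefficients, such as those in \cite{NS}, therefore yields a limiting amplitude principle. For the reflecting complementary media of \cite[Theorem 2]{NgM}, cases a) and b) are exactly those of compatible and non-compatible sources.
\end{remark}

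\subsection{Some useful lemmas}

We use the resolvent of the vacuum,
\begin{equation}\label{R0}
R_0(z)=(\M-z)^{-1}=(\M+z+z^{-1}\nabla\dive)(-\Delta-z^2)^{-1},
\end{equation}
where $\nabla\dive$ acts on $E$ and $H$ separately. Since the kernel $e^{iz|x-y|}/(4\pi|x-y|)$ is entire in $z$, $R_0$ extends holomorphically to $\C\setminus\{0\}$ as a map from compactly supported $L^2$ fields to $\cH_\loc$. For $\omega>0$, $R_0(\omega)f$ is the unique outgoing solution of $(\M-\omega)v=f$.

\begin{lemma}\label{lem-vac}
Let $g$ be a bounded Borel function with compact support and $f\in L^2$. Then $\M\,T[g]f=T[\lambda g]f$ in $\Omega$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $\psi\in[C_c^\infty(\Omega)]^6$. For $z\in\C_+$, we have $R(z)(\M-z)\psi=\psi$ and $R(z)^*(\M-\bar z)\psi=\psi$. Hence
\[
\int\frac{d\nu_{\M\psi,f}-z\,d\nu_{\psi,f}}{\lambda-z}=\la\psi,f\ra\quad\text{for all }z\in\C\setminus\R .
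\]
The left-hand side thus has no jump across $\R$, and the Stieltjes inversion formula gives $d\nu_{\M\psi,f}=\lambda\,d\nu_{\psi,f}$. Conjugate this identity and integrate $g$ against it.
\end{proof}

Fix $R_0$ with $K\subset B_{R_0}$ and set $\Sigma=B_{R_0+2}\setminus\overline B_{R_0+1}$. Let $X_N$ be the space of $L^2$ fields which vanish outside $\Sigma$ and whose Cartesian components contain only spherical harmonics of degree at most $N$. The next lemma is a quantitative form of Rellich's lemma. Here $|S|$ is the Lebesgue measure of $S$.

\begin{lemma}\label{lem-low}
Let $I\subset\R\setminus\{0\}$ be a compact interval. There is $C>0$ such that
\[
\nu_\phi(S)\le e^{CN^2}|S|\,\|\phi\|^2\quad\text{for all }N\ge1,\ \phi\in X_N,\text{ and Borel sets }S\subset I .
\]
\end{lemma}

\begin{proof}
Let $\|\phi\|=1$ and $z=\lambda+i\delta$, where $0<\delta\le1$ and $\lambda$ lies in a compact neighborhood of $I$ which avoids $0$. By the Stieltjes inversion formula, it suffices to show that $X:=|\la R(z)\phi,\phi\ra|\le e^{CN^2}$. Set $w=R(z)\phi-R_0(z)\phi$. We have $|\la R_0(z)\phi,\phi\ra|\le C$ by \eqref{R0}. Applying \eqref{energy} to the medium and to the vacuum, we get
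\begin{equation}\label{low1}
X\le C+|\la w,\phi\ra|,\qquad\delta^{1/2}\|w\|\le C(1+X^{1/2}).
\end{equation}
For $r=|x|>R_0$ we have $(\M-z)w=0$, so the components of $w$ are square integrable solutions of $\Delta w+z^2w=0$. Thus, with orthonormal spherical harmonics $Y_{\ell k}$ and some $a_{\ell k}\in\C^6$,
\[
w=\sum_{\ell,k}a_{\ell k}\frac{\xi_\ell(zr)}{r}Y_{\ell k},\qquad\xi_\ell(\zeta)=e^{i\zeta}\sum_{n=0}^\ell\frac{(\ell+n)!}{n!\,(\ell-n)!}\Big(\frac{i}{2\zeta}\Big)^n .
\]
Since $(\ell+n)!/(\ell-n)!\le(\ell^2+\ell)^n$, we have $|e^{-i\zeta}\xi_\ell(\zeta)-1|\le e^{(\ell^2+\ell)/(2|\zeta|)}-1$. For $\ell\le N$, it follows that $|\xi_\ell(zr)|\le e^{CN^2}$ in $\Sigma$, and that $|\xi_\ell(zr)|\ge\frac12e^{-\delta r}$ for $r\ge C_1N^2$ if $C_1>R_0$ is large enough. With $a^2=\sum_{\ell\le N}\sum_k|a_{\ell k}|^2$, we obtain
\[
|\la w,\phi\ra|\le e^{CN^2}a,\qquad\delta\|w\|^2\ge\frac{a^2}4\,\delta\int_{C_1N^2}^\infty e^{-2\delta r}dr\ge\frac{a^2}8e^{-2C_1N^2}.
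\]
Together with \eqref{low1}, this yields $X\le e^{CN^2}(1+X^{1/2})$, and the claim follows after increasing $C$.
\end{proof}

The key estimate says that a state whose spectrum lies in a small set is small outside the medium. Set $\Lambda(S)=\log(2+1/|S|)$, with $\Lambda(S)^{-1}=0$ if $|S|=0$.

\begin{lemma}\label{lem-key}
Let $I\subset\R\setminus\{0\}$ be a compact interval, $U\subset\subset\Omega$ an open set, and $k,A\in\mathbb N$. There is $C>0$ such that, for all Borel sets $S\subset I$, all Borel functions $g$ with $|g|\le1_S$, and all $f\in L^2$,
\[
\|T[g]f\|_{C^k(\overline U)}\le C\,\Lambda(S)^{-A}\|f\| .
\]
\end{lemma}

\begin{proof}
Let $\|f\|=1$. We add a variable, in the manner of \cite{LR}, and set $W(s,\cdot)=T[e^{s\lambda}g]f$ for $|s|<1$. Then $\|W(s,\cdot)\|\le C$. By Lemma~\ref{lem-vac}, $\partial_sW=\M W$ and $W=\M\,T[\lambda^{-1}e^{s\lambda}g]f$ in $\Omega$. The second identity shows that both parts of $W$ are divergence free there. Hence $\partial_s^2W=\M^2W=-\Delta W$, so $W$ is harmonic in the connected open set $O=(-1,1)\times\Omega$.

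By interior estimates, each derivative of $W$ is bounded in $O_0=(-\frac12,\frac12)\times\Sigma$, uniformly in $S,g,f$. For $|s|<\frac12$, the distance in $L^2(\Sigma)$ from $W(s,\cdot)$ to $X_N$ is therefore at most $C_pN^{-p}$, for every $p$. By \eqref{CS} and Lemma~\ref{lem-low}, $|\la W(s,\cdot),\phi\ra|\le e^{CN^2}|S|^{1/2}\|\phi\|$ for $\phi\in X_N$. Consequently
\[
\|W\|_{L^2(O_0)}\le e^{CN^2}|S|^{1/2}+C_pN^{-p}\quad\text{for all }N\ge1 .
\]
For small $|S|>0$ take $N=\lfloor(\Lambda(S)/4C)^{1/2}\rfloor$, and for $|S|=0$ let $N\to\infty$. This gives $\|W\|_{L^2(O_0)}\le C_p\Lambda(S)^{-p/2}$, which is also trivially true when $|S|$ is not small. The three-ball inequality for harmonic functions, iterated along chains of balls (see \cite{ARRV}), gives $\theta\in(0,1)$ independent of $p$ such that
\[
\|W(0,\cdot)\|_{C^k(\overline U)}\le C\|W\|_{L^2(O_0)}^\theta\|W\|_{L^2(O)}^{1-\theta}.
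\]
It remains to take $p\ge2A/\theta$.
\end{proof}

\begin{lemma}\label{lem-decay}
Let $g$ be a bounded Borel function and $f\in L^2$. Then $T[e^{-i\lambda t}g]f\to g(0)\sP_0f$ in $L^2_\loc(\Omega)$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
The $\nu_f$-measure of $\{0<|\lambda|<\eta\}\cup\{|\lambda|>1/\eta\}$ tends to $0$ with $\eta$. By \eqref{CS} and linearity, we may thus assume that $g$ vanishes outside a compact interval $I\not\ni0$. Let $U\subset\subset\Omega$ be a ball. By Lemma~\ref{lem-key}, the family $T[e^{-i\lambda t}g]f$ is bounded in $C^1(\overline U)$, hence precompact in $L^2(U)$. By the same lemma, $\nu_{f,\phi}$ is absolutely continuous on $I$ for $\phi\in L^2(U)$. The Riemann--Lebesgue lemma shows that the family tends to $0$ weakly in $L^2(U)$, and the conclusion follows.
\end{proof}

We next recall two classical results on Fourier series. The first is Hunt's extension \cite{Hunt} of Carleson's theorem \cite{Car}: if $\int_{\mathbb T}|h|\log^2(2+|h|)<+\infty$, then the partial sums $S_nh$ converge almost everywhere, and
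\[
\int_{\mathbb T}\sup_n|S_nh|\le C\int_{\mathbb T}|h|\log^2(2+|h|)+C .
\]
The second is Zygmund's inequality \cite[Chapters VII and XII]{Zyg} for the projection $h_+$ of $h$ on the non-negative frequencies:
\[
\int_{\mathbb T}|h_+|\log^2(2+|h_+|)\le C\int_{\mathbb T}|h|\log^3(2+|h|)+C .
\]

\begin{lemma}\label{lem-CH}
Let $I$ be an interval of length at most $1$, and let $h\in L^1(I)$ satisfy $\int_S|h|\le M\Lambda(S)^{-5}$ for all Borel sets $S\subset I$. Set $\cC_th(\omega)=\int_Ik_t(\lambda)h(\lambda)\,d\lambda$. Then $\lim_{t\to+\infty}\cC_th(\omega)$ exists for almost every $\omega\in I$, and
\[
\int_I\sup_{t>0}|\cC_th(\omega)|\,d\omega\le CM .
\]
\end{lemma}

\begin{proof}
Assume that $M=1$. The set $\{|h|>2^n\}$ has measure at most $C2^{-n}$, so the integral of $|h|$ over it is at most $Cn^{-5}$. Hence $\int|h|\log^3(2+|h|)\le C+C\sum n^{-2}\le C$. Extend $h$ by $0$ to an interval of length $2\pi$, and then periodically. By the two results above, $S_nh_+$ converges almost everywhere and $\int\sup_n|S_nh_+|\le C$. The function $a(y)=y^{-1}-i(1-e^{-iy})^{-1}$ is bounded on $[-1,1]$, and for $\omega\in I$,
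\[
\cC_{n+1}h(\omega)-2\pi i\,S_nh_+(\omega)=\int_I\big(1-e^{-i(n+1)(\lambda-\omega)}\big)a(\lambda-\omega)h(\lambda)\,d\lambda .
\]
The right-hand side is bounded by $C$, and converges by the Riemann--Lebesgue lemma. This proves the claims for integer $t$. They follow for all $t$ because $|\partial_t\cC_th(\omega)|=|\int e^{-i\lambda t}h\,d\lambda|$ is bounded by $C$ and tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-ae}}

Assertion a) is Lemma~\ref{lem-decay} with $g=1$. We prove b) in three steps. Fix a locally finite smooth partition of unity of $\Omega$, each of whose members $\chi$ is supported in an open cube $Q\subset\subset\Omega$. Fix also a compact interval $I\subset(0,+\infty)$ of length at most $1$. Countably many $\chi$ and $I$ suffice, so the null sets below may depend on them.

\medskip\noindent\underline{Step 1}: Reduction to $I$. Let $\omega$ be in the interior of $I$. The function $g=1_{\R\setminus I}/(\lambda-\omega)$ is bounded, and by \eqref{u},
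\[
u(t)=e^{-i\omega t}\big(T[g]j+T[1_Ik_t]j\big)-T[e^{-i\lambda t}g]j .
\]
By Lemma~\ref{lem-decay}, the last term, with its sign, tends to $\omega^{-1}\sP_0j$ in $L^2_\loc(\Omega)$. The principle therefore holds as soon as $\chi T[1_Ik_t]j$ converges in $L^2$ for each $\chi$. By \eqref{abel}, its amplitude is then the limit of $R(\omega+i\delta)j$.

\medskip\noindent\underline{Step 2}: A given source. Let $(e_\alpha)$ be the orthonormal Fourier basis of $[L^2(Q)]^6$, and let $|\alpha|$ be the length of the corresponding index in $\mathbb Z^3$. Integrating by parts eight times and using Lemma~\ref{lem-key}, we have, for $S\subset I$,
\begin{equation}\label{coef}
\nu_{\chi e_\alpha}(S)=\big\la\chi T[1_S](\chi e_\alpha),e_\alpha\big\ra\le C(1+|\alpha|)^{-8}\Lambda(S)^{-10}.
\end{equation}
By \eqref{CS}, $\nu_{j,\chi e_\alpha}$ has a density $h_\alpha$ on $I$, and $\int_S|h_\alpha|\le C\|j\|(1+|\alpha|)^{-4}\Lambda(S)^{-5}$. Since $\sum_\alpha(1+|\alpha|)^{-4}<+\infty$, Lemma~\ref{lem-CH} shows that for almost every $\omega\in I$, each $\cC_th_\alpha(\omega)$ converges and $\sum_\alpha\sup_t|\cC_th_\alpha(\omega)|<+\infty$. For such $\omega$, the field
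\[
\chi T[1_Ik_t]j=\sum_\alpha\cC_th_\alpha(\omega)\,e_\alpha
\]
converges in $L^2(Q)$ as $t\to+\infty$, by dominated convergence.

\medskip\noindent\underline{Step 3}: Sources in $\Omega$. A source with compact support in $\Omega$ is a finite sum of sources $j=\chi'\sum_\beta c_\beta e'_\beta$, where $\chi'$ belongs to the partition, $(e'_\beta)$ is the basis of its cube, and $(c_\beta)\in\ell^2$. By \eqref{CS} and \eqref{coef}, the density $h_{\alpha\beta}$ of $\nu_{\chi'e'_\beta,\chi e_\alpha}$ on $I$ satisfies
\[
\int_S|h_{\alpha\beta}|\le C(1+|\alpha|)^{-4}(1+|\beta|)^{-4}\Lambda(S)^{-5}.
\]
The argument of Step 2 applies to $\chi T[1_Ik_t]j=\sum_{\alpha,\beta}c_\beta\,\cC_th_{\alpha\beta}(\omega)e_\alpha$, outside a null set which does not depend on $(c_\beta)$. \qed

\subsection{Proof of Theorem~\ref{thm-fixed}}

Let $K\cup\supp j\subset B_R$. Choose $\chi_1,\chi_2\in C_c^\infty(B_R)$ with $\chi_1=1$ near $K\cup\supp j$ and $\chi_2=1$ on $\supp\chi_1$. Steps 1 and 2 prove a), and Step 3 proves b).

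\medskip\noindent\underline{Step 1}: An identity for the resolvent. Set $f=-[\M,\chi_2]v$. Since $v$ is outgoing, $(1-\chi_2)v=R_0(\omega)f$. Define
\[
v(z)=\chi_2v+(1-\chi_1)R_0(z)f .
\]
Then $v(\omega)=v$, and $v(z)\in\cH$ for $z\in\C_+$. The field
\[
(\M-\Z(z))v(z)=(\M-\Z(z))(\chi_2v)+(1-\chi_1)f-[\M,\chi_1]R_0(z)f
\]
is holomorphic near $\omega$ with values in $L^2$, and it equals $j$ at $z=\omega$. It can thus be written as $j-(z-\omega)b(z)$, with $b$ holomorphic near $\omega$ with values in $L^2$. Therefore
\begin{equation}\label{ident}
R(z)j=v(z)+(z-\omega)R(z)b(z)\quad\text{for }z\in\C_+\text{ near }\omega .
\end{equation}

\medskip\noindent\underline{Step 2}: A Tauberian argument, modeled on Ingham's \cite{Ing}. Fix $U\subset\subset\Omega$ and set $\sG_0(t)=\sG(t)-\sP_0$. We must show that the causal function
\[
y(t)=e^{i\omega t}\big(u(t)-\omega^{-1}\sP_0j\big)-v\quad(t>0)
\]
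tends to $0$ in $L^2(U)$. By \eqref{u} and Theorem~\ref{thm-ae}\,a), $y'(t)=ie^{i\omega t}\sG_0(t)j$ is bounded and tends to $0$ in $L^2(U)$. Hence $y(t)-y(t-s)\to0$ for each $s$, and its norm is at most $C(1+|s|)$. It follows that $y(t)-\psi*y(t)\to0$ for every Schwartz function $\psi$ with $\int\psi=1$. We choose $\psi$ with $\tilde\psi$ supported in a small neighborhood of $0$.

We have $iR(z)=-\int_0^\infty e^{izs}\sG_0(s)\,ds-iz^{-1}\sP_0$. So \eqref{ident} gives, for small $\zeta\in\C_+$,
\[
\tilde y(\zeta)=a(\zeta)-\int_0^\infty e^{i(\omega+\zeta)s}\,\sG_0(s)\,b(\omega+\zeta)\,ds,
\]
where $a$ is holomorphic near $0$ with values in $L^2(U)$. Take $\zeta=\xi+i\delta$, multiply by $\tilde\psi(\xi)$, invert the Fourier transform in $\xi$, and let $\delta\to0_+$. We obtain
\[
\psi*y(t)=\alpha(t)-\int_{-\infty}^te^{i\omega(t-s)}\sG_0(t-s)\beta(s)\,ds,
\]
where $\alpha$ and $\beta$ are the Schwartz functions, with values in $L^2(U)$ and $L^2$, defined by $\tilde\alpha=\tilde\psi a$ and $\tilde\beta=\tilde\psi\,b(\omega+\cdot)$. By Theorem~\ref{thm-ae}\,a) and dominated convergence, $\psi*y(t)\to0$ in $L^2(U)$. This proves a).

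\medskip\noindent\underline{Step 3}: Assume that $u(t)$ is bounded in $L^2(B_R)$. By \eqref{abel}, so is $u_\delta=R(\omega+i\delta)j$. Since
\[
(1-\chi_1)u_\delta=-R_0(\omega+i\delta)[\M,\chi_1]u_\delta,
\]
$u_\delta$ is bounded in $L^2_\loc(\R^3)$ as $\delta\to0_+$. A weak limit point $v$ solves $(\M-\Z(\omega))v=j$, so it belongs to $\cH_\loc$. It is outgoing because $(1-\chi_1)v=-R_0(\omega)[\M,\chi_1]v$. This proves b). \qed

\section{Proof of Theorem~\ref{thm-lens}}\label{sect-lens}

In general the time-harmonic problem for the lens has no solution, so Theorem~\ref{thm-fixed} does not apply directly. We write the source as a series of sources to which it does apply, and we sum the responses uniformly in time.

Let $\Z$ be the medium of \eqref{drude}, with $K=\overline B_{r_2}$. Set
\[
j=(iJ,0),\quad\hat j=(i\hat J,0),\quad\hat v=(\hat E,\hat H),\quad L=\M-\Z(\omega),\quad\hat L=\M-\omega\operatorname{diag}(\hat\eps,\hat\mu),
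\]
so that $\hat L\hat v=\hat j$. By \cite[Lemma 4]{NgM}, for $f\in L^2$ supported in a fixed ball, the equation $\hat Lw=f$ has a unique outgoing solution, and
\begin{equation}\label{WP}
\|w\|_{L^2(B_R)}\le C_R\|f\|\quad\text{for all }R>0 .
\end{equation}

We use three tools. The first is a variant of the variational bound on the dissipated power in \cite{KLSW}.

\begin{lemma}\label{lem-power}
Let $\delta>0$, $z=\omega+i\delta$, $f\in L^2$, and $v\in\cH$. Then
\[
\nu_f([\omega-\delta,\omega+\delta])^{1/2}\le\big(2\delta\la\im\Z(z)v,v\ra\big)^{1/2}+c^{-1/2}\|f-(\M-\Z(z))v\| .
\]
\end{lemma}

\begin{proof}
The left-hand side is a seminorm in $f$ which is bounded by $c^{-1/2}\|f\|$. Its square is at most $2\delta\im\la R(z)f,f\ra$. For $f=(\M-\Z(z))v$, the latter equals $2\delta\la\im\Z(z)v,v\ra$ by \eqref{energy}.
\end{proof}

The second tool is the reflecting technique of \cite{NgM}. The map $F(x)=r_2^2x/|x|^2$ sends the shell onto $\mathcal A=B_{r_3}\setminus\overline B_{r_2}$. It satisfies $F(x)=x$ on $\partial B_{r_2}$ and $F(x)=mx$ on $\partial B_{r_1}$. Let $w_0,w_1,w_2$ be fields in $\R^3\setminus\overline B_{r_2}$, $\mathcal A$, and $B_{r_3}$ respectively, of class $H(\curl)$ on bounded sets. Assume that $w_0=w_1$ near $\partial B_{r_2}$ and $w_1=w_2$ near $\partial B_{r_3}$, within $\mathcal A$. Define
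\[
\{w_0,w_1,w_2\}=\begin{cases}w_0&\text{in }\R^3\setminus B_{r_2},\\ \nabla F^T\,w_1\circ F&\text{in }B_{r_2}\setminus B_{r_1},\\ m\,w_2(m\,\cdot)&\text{in }B_{r_1},\end{cases}
\]
where matrices act on $E$ and $H$ separately. The tangential traces match on both spheres, so this field belongs to $\cH_\loc$. Since $\det\nabla F\,(\nabla F^T\nabla F)^{-1}=-(r_2^2/|x|^2)I$, the change of variables formula \cite[Lemma 7]{NgM} gives
\begin{equation}\label{fold}
L\{w_0,w_1,w_2\}=\begin{cases}(\M-\omega)w_0&\text{in }\R^3\setminus B_{r_2},\\ \det\nabla F\,(\nabla F)^{-1}\big((\M-\omega)w_1\big)\circ F&\text{in }B_{r_2}\setminus B_{r_1},\\ m^2(\hat Lw_2)(m\,\cdot)&\text{in }B_{r_1}.\end{cases}
\end{equation}

The third tool is the multipole expansion $w=\sum_{n\ge1}w^{(n)}$ of a vacuum solution, see \cite[Sections 2.4 and 6.5]{CK}. Let $0<a<a'$, and let $r$ range over a compact subset of $(0,+\infty)$.
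\begin{itemize}
\item[(i)] If $w$ is an outgoing vacuum solution in $\R^3\setminus\overline B_a$, then the $w^{(n)}$ are vacuum solutions in $\R^3\setminus\{0\}$, and $\sup_{\partial B_r}|w^{(n)}|\le C(a'/r)^n\|w\|_{L^2(B_{a'}\setminus B_a)}$.
\item[(ii)] If $w$ is a vacuum solution in $B_{a'}$, then the $w^{(n)}$ are vacuum solutions in $\R^3$, and $\sup_{B_r}|w^{(n)}|\le C(r/a)^n\|w\|_{L^2(B_{a'})}$.
\end{itemize}
These bounds follow from the orthogonality of the terms on spheres and from the asymptotics $h_n^{(1)}(t)\sim(2n-1)!!/(it^{n+1})$ and $j_n(t)\sim t^n/(2n+1)!!$ as $n\to\infty$. Powers of $n$ are absorbed by the gap between $a$ and $a'$.

\medskip\noindent{\bf Proof of Theorem~\ref{thm-lens}.} Set $q=r_2/r_3<1$ and $\rho(s)=r_2q^{-s}$. Then $mr_0=\rho(s_0)$ for some $s_0\in[0,\frac12)$. Fix an open set $U\subset\subset\R^3\setminus\overline B_{mr_0}$, and choose $s_1\in(s_0,\frac12]$ such that $U\cap B_{\rho(s_1)}=\emptyset$. Set
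\[
\kappa=(s_1-s_0)/5,\qquad\gamma=s_1-2\kappa\in(0,\tfrac12),\qquad I_k=[\omega-q^k,\omega+q^k].
\]
Let $\zeta$ be a smooth function with $\zeta=0$ in $B_{\rho(1-\kappa)}$ and $\zeta=1$ outside $B_{\rho(1-\kappa/2)}$. For an outgoing vacuum solution $w$ in $\R^3\setminus\overline B_{mr_0}$ and $N\ge0$, define
\[
\cS_Nw=\zeta w+(1-\zeta)\sum_{n\le N}w^{(n)}\quad\text{in }\R^3\setminus\overline B_{r_2}.
\]
Then $(\M-\omega)\cS_Nw=[\M,\zeta]\sum_{n>N}w^{(n)}$. Let $M_w=\|w\|_{L^2(B_{r_3}\setminus B_{mr_0})}$. By (i),
\begin{equation}\label{multi}
|w^{(n)}|\le CM_w\,q^{(s-s_0-\kappa)n}\quad\text{on }\partial B_{\rho(s)},\ 0\le s\le1,
\end{equation}
and therefore
\begin{equation}\label{SN}
\|\cS_Nw\|_{L^2(\mathcal A)}\le CM_w\,q^{-(s_0+\kappa)N},\qquad\|(\M-\omega)\cS_Nw\|_{L^2(\mathcal A)}\le CM_w\,q^{(1-s_0-2\kappa)N}.
\end{equation}

\medskip\noindent\underline{Step 1}: Decomposition of the source. Write $\hat v=v^i+v^s$, where $v^i=R_0(\omega)(1_{\R^3\setminus B_{r_3}}j)$. Then $v^i$ is a vacuum solution in $B_{r_3}$, and $v^s$ is an outgoing vacuum solution outside $\overline B_{mr_0}$. Define
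\[
V_N=\{v^i+\cS_Nv^s,\ v^i+\cS_Nv^s,\ \hat v\}.
\]
By \eqref{fold} and \eqref{SN}, $\|LV_N-j\|\le Cq^{(1-s_0-2\kappa)N}$. Set $d_0=V_0$, $d_N=V_N-V_{N-1}$ for $N\ge1$, and $f_N=Ld_N$. Then $f_N$ has compact support, $d_N$ is outgoing, and $j=\sum_{N\ge0}f_N$ in $L^2$. For $N\ge1$, the field $d_N$ is supported in $\overline B_{r_3}\setminus B_{r_1}$, and
\begin{equation}\label{fN}
\|f_N\|\le Cq^{(1-s_0-2\kappa)N},\qquad\|d_N\|\le Cq^{-(s_0+\kappa)N}.
\end{equation}
By \eqref{multi}, the series $\sum d_N$ converges absolutely in $L^2(U)$, and its sum there is $\hat v$.

For small $\delta$, we have $\|\Z(\omega+i\delta)-\Z(\omega)\|_{L^\infty}\le C\delta$. Moreover, $\im\Z(\omega)=0$ outside $B_{r_0}$. Lemma~\ref{lem-power} with $v=d_N$ and $\delta=q^k$ thus gives $k_0$ such that
\begin{equation}\label{nuf}
\nu_{f_N}(I_k)^{1/2}\le Cq^k\|d_N\|\quad\text{for }N\ge1,\ k\ge k_0 .
\end{equation}
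In particular, $\nu_{f_N}(\{\omega\})=0$.

\medskip\noindent\underline{Step 2}: We claim that, for all $\phi\in L^2$ vanishing outside $U$ with $\|\phi\|=1$,
\begin{equation}\label{nuphi}
\nu_\phi(I_k)^{1/2}\le Cq^{\gamma k}\quad\text{for }k\ge0 .
\end{equation}
It suffices to consider $k\ge k_0$. The field $p=R_0(\omega)\phi$ is a vacuum solution in $B_{\rho(s_1)}$. By (ii),
\begin{equation}\label{pn}
|p^{(n)}|\le Cq^{(s_1-\kappa-s)n}\quad\text{in }B_{\rho(s)},\ 0\le s\le1 .
\end{equation}
Hence $p_k=\sum_{n\le k}p^{(n)}$ is bounded in $B_{mr_0}$, uniformly in $k$ and $\phi$. Let $w$ be the outgoing solution of $\hat Lw=-\hat Lp_k$. The right-hand side is supported in $\overline B_{mr_0}$ and bounded, so $w$ is bounded in $L^2_\loc$ by \eqref{WP}. Choose $\chi\in C_c^\infty(B_{\rho(\kappa)})$ with $\chi=1$ near $\overline B_{r_2}$, and define
\[
W=\big\{p-\chi(p-p_k)+\cS_kw,\ \ p_k+\cS_kw,\ \ p_k+w\big\}.
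\]
Set $\delta=q^k$, and fix $R$ with $\overline U\cup\overline B_{r_3}\subset B_R$. By \eqref{fold}, $LW-\phi$ consists of $-[\M,\chi](p-p_k)$, of $(\M-\omega)\cS_kw$, and of the reflection of the latter in the shell. Since $s_0+s_1<1$, it follows from \eqref{SN} and \eqref{pn} that
\[
\|LW-\phi\|\le C\delta^\gamma,\qquad\|W\|_{L^2(B_R)}\le C\delta^{\gamma-1},\qquad\|W\|_{L^2(B_{r_0})}\le C .
\]
Outside $B_R$, we have $|W|=|p+w|\le C/|x|$. Set $v=e^{-\delta(|x|-R)_+}W$ and $z=\omega+i\delta$. Then $v\in\cH$ and $\|v\|\le C(\delta^{\gamma-1}+\delta^{-1/2})\le C\delta^{\gamma-1}$. Therefore
\[
\|\phi-(\M-\Z(z))v\|\le C\delta^\gamma+C\delta\|v\|\le C\delta^\gamma,\qquad\la\im\Z(z)v,v\ra\le C+C\delta\|v\|^2\le C\delta^{2\gamma-1}.
\]
Lemma~\ref{lem-power} now gives \eqref{nuphi}.

\medskip\noindent\underline{Step 3}: Summation. Let $N\ge\max(k_0,1)$, and let $\phi$ be as in Step 2. We use $|k_t(\lambda)|\le2/|\lambda-\omega|$ in \eqref{u}, and apply \eqref{CS} on $\R\setminus I_0$ and on each $I_k\setminus I_{k+1}$. We bound $\nu_{f_N}(I_k)^{1/2}$ by $C\|f_N\|$ for $k\le N$, and by \eqref{nuf} for $k>N$. With \eqref{fN} and \eqref{nuphi}, this gives, for all $t>0$,
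\[
|\la u_{f_N}(t),\phi\ra|\le C\sum_{k\le N}q^{(\gamma-1)k}\|f_N\|+C\sum_{k>N}q^{\gamma k}\|d_N\|\le Cq^{(\gamma-s_0-2\kappa)N}=Cq^{\kappa N}.
\]
Hence $\sup_t\|u_{f_N}(t)\|_{L^2(U)}\le Cq^{\kappa N}$. In $L^2(U)$ we have
\[
u_j(t)-e^{-i\omega t}\hat v-\omega^{-1}\sP_0j=\sum_{N\ge0}\Big(u_{f_N}(t)-e^{-i\omega t}d_N-\omega^{-1}\sP_0f_N\Big),
\]
and the series converges uniformly in $t$. Each term tends to $0$ by Theorem~\ref{thm-fixed}\,a). This proves the convergence in a), with $u_{st}=\omega^{-1}\sP_0j$.

Suppose that $\dive J=0$. Then $J=\nabla\times A$ with $A\in H(\curl,\R^3)$. The shell is simply connected and $J$ vanishes there, so after subtracting a gradient we may assume that $A=0$ in the shell. With $\psi=(0,A)$, we have $j=\M\psi$ and $\|\Z(i\delta)\psi\|\le C\delta$. Thus $R(i\delta)j=\psi+R(i\delta)\Z(i\delta)\psi$ is bounded in $L^2$, and $\sP_0j=\lim_{\delta\to0_+}(-i\delta)R(i\delta)j=0$.

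\medskip\noindent\underline{Step 4}: Proof of b). Assume that $u_j(t)$ is bounded in $L^2(B_{r_3}\setminus B_r)$. By \eqref{abel}, so is $R(\omega+i\delta)j$. A weak limit point as $\delta\to0_+$ is a vacuum solution in $B_{r_3}\setminus\overline B_r$. By a) and \eqref{abel}, it equals $\hat v$ in $B_{r_3}\setminus\overline B_{mr_0}$. This contradicts the assumption of b). \qed

\begin{remark}\label{rem-general}
Apart from the vanishing of $u_{st}$, the proof uses only three facts. The medium is passive, with $K=\overline B_{r_2}$, and holomorphic near $\omega$. Its value at $\omega$ outside $B_{r_0}$ is that of \eqref{drude}. The magnified object, taken at the frequency $\omega$, satisfies \eqref{WP}. The theorem therefore holds for every such realization of the lens, for instance by Lorentz materials, and for dispersive or absorbing objects satisfying \eqref{WP}.
\end{remark}

\appendix
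\section{Appendix: Proof of Proposition~\ref{pro-sharp}}

\noindent\underline{Step 1}: The response of a ball. Let $B=B_1$, and let $\Gamma(z)=1_BR_0(z)1_B$ act on $[L^2(B)]^6$. We have $\im\Gamma(z)\ge0$ in $\overline{\C_+}\setminus\{0\}$. For $\sigma=i(1+w)$ with $|w|<3/4$, the operator $\im(\sigma^{-1}-\Gamma(z))$ is uniformly negative, so $(1-\sigma\Gamma(z))^{-1}$ is uniformly bounded. For the medium $z+\sigma1_B$ and $j$ supported in $\overline B$,
\begin{equation}\label{LS}
R(z)j=R_0(z)(1-\sigma\Gamma(z))^{-1}j .
\end{equation}
Let $j$ be real, and let $\phi\in[C_c^\infty(\R^3\setminus\overline B)]^6$ be real and divergence free. Define
\[
\Theta(z,w)=i\big\la R_0(z)\big(1-i(1+w)\Gamma(z)\big)^{-1}j,\phi\big\ra=\Theta_0(z)+w\Theta_1(z)+w^2\Theta_2(z,w).
\]
By \eqref{R0}, $R_0(z)^*\phi=(\M+\bar z)(-\Delta-\bar z^2)^{-1}\phi$. This field is bounded in $B$ uniformly in $z\in\C_+$; for large $|z|$, use $\bar z^2(-\Delta-\bar z^2)^{-1}\phi=-\phi-(-\Delta-\bar z^2)^{-1}\Delta\phi$. So $\Theta$ is bounded on $(\overline{\C_+}\setminus\{0\})\times\{|w|<3/4\}$ and holomorphic near this set. Since $\overline{R_0(z)f}=-R_0(-\bar z)\bar f$, we have $\overline{\Theta(z,w)}=\Theta(-\bar z,\bar w)$.

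Choose $\phi$ such that $R_0(i)^*\phi\not\equiv0$ in $B$. This is possible: otherwise every field $R_0(i)f$ with $f$ supported in $B$ would be curl free, hence zero, outside $\overline B$. The operator $\Gamma(i)$ has dense range, because $\im\la\Gamma(i)f,f\ra=\|R_0(i)f\|^2$. As
\[
\Theta_1=-\la R_0\,\Gamma(1-i\Gamma)^{-2}j,\phi\ra,
\]
we can choose a real $j$ with $\Theta_1(i)\ne0$. Then $\Theta_1$ has at most countably many positive zeros. A dilation of space and time replaces $\cN$ by $r\cN$, and for almost every $r>0$ this set contains none of these zeros. We may therefore assume that $\Theta_1\ne0$ on $\cN$.

\medskip\noindent\underline{Step 2}: The dispersion law. By the theorem of Kahane and Katznelson \cite{KK} (see \cite[Section II.3]{Katz}), there are trigonometric polynomials $p_k$ with $\sum\|p_k\|_\infty<+\infty$ such that $\sup_{k,n}|S_np_k(\omega)|=+\infty$ for every $\omega\in\cN$. Write $p_k=p_k'+ip_k''$, where $p_k',p_k''$ have real coefficients and sup norms at most $\|p_k\|_\infty$. Shift the spectra of all these polynomials to disjoint blocks of positive integers and add them. We obtain $g(z)=\sum_{n\ge0}c_ne^{inz}$, bounded and continuous in $\overline{\C_+}$, with $c_n$ real and bounded, such that
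\[
s_\omega(t)=\sum_{0\le n\le t}c_ne^{in\omega}\quad\text{is unbounded in $t$ for every }\omega\in\cN .
\]
For small $\eta>0$, the contraction principle gives a small solution $h$ of
\[
h+h^2\,\Theta_2(z,\Theta_1h)=\eta g
\]
among the bounded holomorphic functions in $\C_+$ which are continuous up to $\R\setminus\{0\}$ and satisfy $\overline{h(z)}=h(-\bar z)$. Set $\sigma=i(1+\Theta_1h)$. Then $\im\sigma>0$, so the medium is passive, and $\sigma(-\bar z)=-\overline{\sigma(z)}$. By \eqref{LS}, $R(\omega+i\delta)j$ converges for every $\omega>0$, and
\[
i\la R(z)j,\phi\ra=\Theta_0(z)+\eta\,\Theta_1(z)^2g(z).
\]

\medskip\noindent\underline{Step 3}: Fix $\omega\in\cN$, and consider the causal function
\[
y(t)=ie^{i\omega t}\la u_j(t),\phi\ra-\Theta_0(\omega)-\eta\,\Theta_1(\omega)^2s_\omega(t)\quad(t>0).
\]
It satisfies $|y(t)-y(t-s)|\le C(1+|s|)$. Its Laplace transform
\[
\tilde y(\zeta)=\frac i\zeta\Big(\Theta_0(\omega+\zeta)-\Theta_0(\omega)+\eta\big(\Theta_1(\omega+\zeta)^2-\Theta_1(\omega)^2\big)g(\omega+\zeta)\Big)
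\]
is bounded for small $\zeta\in\C_+$. With $\psi$ as in the proof of Theorem~\ref{thm-fixed}, the first property shows that $y-\psi*y$ is bounded, and the second that $\psi*y$ is bounded. So $y$ is bounded. Since $s_\omega$ is unbounded and $\Theta_1(\omega)\ne0$, the function $\la u_j(t),\phi\ra$ is unbounded. \qed

\end{document}
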